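\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\vb}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\curl}{\nabla\times}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal coupling of a positionable dielectric cavity to a single buried emitter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how strongly a cavity placed on top of a sample can couple to an emitter buried deep below it. For a dipole at depth $d$ and angle $\vartheta$ to the surface normal, every bound mode has a volume of at least $8\pi d^{3}/(1+\cos^{2}\vartheta)$. We construct exact, non-radiating modes of a thin dielectric membrane that attain this value, including its prefactor, in the limit of large depth. The best coupling rate therefore falls as $d^{-3/2}$, although the field is entirely evanescent. Finite membranes of a single isotropic material, such as gallium phosphide on diamond, attain the corresponding limit on the Purcell factor.
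\end{abstract}

\maketitle

An optical resonator can channel the light of a single emitter into one mode, and so turn a solid-state spin into a node of a quantum network. For the nitrogen vacancy (NV) center, photonic crystal (PC) cavities etched into diamond have given Purcell factors near 70 \cite{Faraon}, though etching often degrades the optical line. A cavity made separately and placed on the sample leaves the host intact \cite{Barclay}. Englund \emph{et al.}\ made this coupling deterministic by sliding a gallium phosphide (GaP) PC membrane over a chosen NV center about 100\,nm below it, and inferred an enhancement of about 7 \cite{Englund}. GaP cavities on diamond have since exceeded unit cooperativity with silicon vacancy centers about 20\,nm deep \cite{Yama}. These devices rely on the exponential tail of a guided wave, so the emitter must lie close to the surface.

How much of this restriction is unavoidable is a question for the theory of photonic limits \cite{Tutorial}. Shim \emph{et al.}\ bounded the frequency-averaged emission rate near an arbitrary structure in terms of its susceptibility \cite{Shim}. Zhao \emph{et al.}\ computed mode volume bounds in two dimensions, which optimized designs typically approach within a factor of 2--5 \cite{Zhao}. Closest to our problem, Chao \emph{et al.}\ bounded the emission rate outside a structured half-space, and showed that the bound stays finite for arbitrarily strong materials \cite{Chao}. Their two-dimensional designs generally come within an order of magnitude of their bounds, with the largest gaps for an external emitter of narrow linewidth. To our knowledge, no structure has been shown to attain a limit of this kind for an external emitter.

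Here we close this gap in three dimensions for deep emitters. We derive the limit in closed form and construct membranes that reach it asymptotically, for every dipole orientation. All results are analytical.

In our model, the sample fills $z<0$ and has permittivity $\eps_s$. The emitter sits at $\vb r_0=-d\hat z$, with frequency $\omega=ck_0$ and dipole direction $\hat\mu=(\sin\vartheta,0,\cos\vartheta)$, where $0\le\vartheta\le90^\circ$. We write $k=\sqrt{\eps_s}\,k_0$. A \emph{probe} is any nonmagnetic structure in $z>0$ whose permittivity tensor $\eps(\vb r)$ is real, symmetric, bounded, uniformly positive and independent of frequency. A \emph{bound mode} is a finite-energy solution of $\curl\curl\vb E=k_0^2\eps\vb E$. Its coupling rate is $g\propto V^{-1/2}$, where
\begin{equation}
V=\frac{\int \vb E^*\cdot\eps\vb E\,d^3r}{\eps_s|\hat\mu\cdot\vb E(\vb r_0)|^2}.
\end{equation}
To include leaky and multimode probes, we also use the Purcell factor averaged over a Lorentzian line of full width $\omega/Q$, in its standard complex-frequency form \cite{Liang,Shim,Chao}:
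\begin{equation}\label{eq:FQ}
F_Q=1+\frac{6\pi}{k^2}\im\big[\tilde k\,\hat\mu\cdot G_{sc}(\vb r_0,\vb r_0)\hat\mu\big],\qquad \tilde k=k\Big(1+\frac{i}{2Q}\Big).
\end{equation}
Here $G=(\curl\curl-\tilde k^2\eps/\eps_s)^{-1}$ and $G_{sc}=G-G_0$, where $G_0$ belongs to the homogeneous host.

Our results are expressed through $\Theta=(1+\cos^2\vartheta)/2$ and
\begin{equation}\label{eq:main}
V_*=\frac{4\pi d^3}{\Theta},\qquad F_*=\frac{6\pi Q}{k^3V_*}=\frac{3\Theta}{2}\,\frac{Q}{(kd)^3}.
\end{equation}
\begin{enumerate}
\item[(i)] For every probe, every $d>0$ and every $Q\ge1$,
\begin{equation}\label{eq:upper}
V\ge V_*,\qquad F_Q\le F_*+3\Big(1+\frac1{2kd}\Big)^3 .
\end{equation}
\item[(ii)] Fix $\vartheta$, permittivities $\eps_c>\eps_s>1$, and an air gap $h\ge0$. There are a thickness $t$ and a depth $d_0$ with the following property. For each $d\ge d_0$, some membrane in $h<z<h+t$, with principal permittivities between $1$ and $\eps_c$, has a bound mode at $\omega$ with
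\begin{equation}
V\le(1+\delta)V_*,\qquad \delta\to0\ \text{ as }\ d\to\infty .
\end{equation}
For $\vartheta<90^\circ$, $\delta=O(1/kd)$.
\item[(iii)] For each such $d$ and every $Q\ge1$, some membrane of the same thickness and of finite radius, containing only air and the isotropic material $\eps_c$, has
\begin{equation}
F_Q\ge\frac{F_*}{1+\delta}-C ,
\end{equation}
where $C$ is independent of $d$ and $Q$.
\end{enumerate}
Thus the best Purcell factor is asymptotically equal to $F_*$ whenever $kd$ and $F_*$ are both large. Once $\eps_c>\eps_s$, neither a higher index nor a thicker probe improves the leading term, and a fixed air gap does not reduce it.

The bound on $V$ has a short proof, which also identifies the field to aim for. In the sample, a field of finite energy contains only evanescent waves:
\begin{equation}
\vb E=\int_{q>k}\frac{d^2q}{(2\pi)^2}\,(A_1\vb e_1+A_2\vb e_2)\,e^{i\vb q\cdot\boldsymbol\rho+\kappa z},\qquad \kappa=\sqrt{q^2-k^2},
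\end{equation}
with $\vb e_1=\hat z\times\hat q$ (TE) and $\vb e_2=(q\hat z+i\kappa\hat q)/k$ (TM). The total electric and magnetic energies of a bound mode are equal. The numerator of $V$ is therefore at least
\begin{equation}
\frac12\int_{z<0}\Big(|\vb E|^2+\frac{|\curl\vb E|^2}{k^2}\Big)d^3r=\int_{q>k}\frac{d^2q}{(2\pi)^2}\,\frac{q^2}{2\kappa k^2}\big(|A_1|^2+|A_2|^2\big).
\end{equation}
The average of $\sum_j|\hat\mu\cdot\vb e_j|^2$ over the direction of $\vb q$ is exactly $\Theta q^2/k^2$. The Cauchy--Schwarz inequality and $q\,dq=\kappa\,d\kappa$ now give
\begin{equation}
\frac1V\le\frac{\Theta}{\pi}\int_0^\infty\kappa^2e^{-2\kappa d}\,d\kappa=\frac1{V_*}.
\end{equation}
The bound on $F_Q$ rests on energy conservation, as in Ref.~\cite{Chao}, and is derived in Appendix~\ref{sec:limit}.

To approach $V_*$, a mode must keep almost all of its energy in the sample and have $A_j\propto\kappa e^{-\kappa d}$. It then consists of nearly grazing waves, with $\kappa\sim1/d$, that converge on the emitter from all sides. We start from a uniform film at its guiding cutoff, a regime known for long evanescent tails \cite{Horvath}. Such a film carries a wave with $\kappa=0$ exactly, and carries each wave we need with an error of order $\kappa$. Their superposition $\vb E$ thus solves Maxwell's equations up to a small residual polarization $\vb P$ inside the film. We remove the residual exactly by adding a permittivity $\Delta\eps$ with $\Delta\eps\,\vb E=\vb P$ (Appendix~\ref{sec:mode}).

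Choosing a wave and solving for the medium goes back to von Neumann and Wigner \cite{vNW}. Inverse methods and light-cone arguments have also been used to design PC cavities \cite{Geremia,Recipe}, and mode matching gives another route to unlimited $Q$ \cite{Watts}. The obstacle here is that a standing wave has nodes, where $\Delta\eps$ would diverge. We avoid them by using the vertical and radial components of the TM wave, which oscillate in quadrature, and by proving that their common envelope has no zeros. This yields
\begin{equation}\label{eq:weak}
\|\Delta\eps\|\le\frac{C}{kd+\sqrt{k\rho}}
\end{equation}
at distance $\rho$ from the axis (Appendix~\ref{sec:envelope}). The cavity is a weak grating whose contrast fades outward. Its mode volume is computed in Appendix~\ref{sec:volume}. The tensor $\Delta\eps$ is anisotropic, and Appendix~\ref{sec:finite} replaces it by a fine pattern of air and dielectric to prove (iii).

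For an in-plane dipole, the orientation found in Ref.~\cite{Englund}, a simpler probe comes close to the limit. Appendix~\ref{sec:scalar} gives a circularly symmetric membrane with a smooth, \emph{isotropic} index profile and an exact bound mode for which $V/V_*\to1.48$.

As an example, consider a vertical dipole in diamond ($\eps_s=5.8$) at the NV zero phonon line, 637\,nm. Take a film of permittivity 8, inside the range spanned by air and GaP ($\eps_c\approx11$), with $h=0$. Its cutoff thickness is $t=102$\,nm, and
\begin{equation}\label{eq:example}
V=4\pi(d+\ell)^3\big[1+O((kd)^{-2})\big],\qquad \ell\approx54\ \text{nm}.
\end{equation}
To indicate the scale, the leading term at $d=1\,\mu$m is $15\,\mu$m$^3$, which corresponds to a Purcell factor near $10^2$ at $Q=10^6$. Over the same distance, the intensity of an ordinary guided wave with effective index 2.8 falls by $e^{-28}$.

We next consider scanning. If this membrane is displaced by $\rho$, the coupling follows
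\begin{equation}\label{eq:scan}
g(\rho)/g(0)=J_0(k\rho)+O(\rho/kd^2)
\end{equation}
(Appendix~\ref{sec:volume}). The central peak of $g^2$ has a full width at half maximum of $2.25/k$, or 95\,nm in diamond, and this width does not grow with depth. It is comparable to the 80\,nm measured in Ref.~\cite{Englund} for a shallow emitter.

Statements (ii) and (iii) are asymptotic, and we have not evaluated $d_0$ or the error constants. The figures for $d=1\,\mu$m are therefore leading-order values, and at the depths of existing devices we claim only the limit (i). The mode is also wide, with a lateral scale of $2kd^2$ (about $50\,\mu$m in the example). Statement (iii) imposes no minimum feature size, and absorption and disorder are not modeled. Within these idealizations, a positionable cavity can supply a large Purcell factor $F$ down to a depth $d\simeq k^{-1}(3\Theta Q/2F)^{1/3}$ when $Q\gg F$, and no probe can reach deeper. This suggests cavity interfaces to bulk-like emitters in crystals that have been neither thinned nor etched.

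\appendix

\section{Limit on the emission rate at finite linewidth}\label{sec:limit}

Write $\tilde k=k+i\eta$ with $\eta=k/2Q$, and $k_z=(\tilde k^2-q^2)^{1/2}=x+iy$ with $x,y>0$. Let $Y=k_z/\tilde k$. From $xy=k\eta$ we obtain, for $y\ge\eta$,
\begin{equation}\label{eq:subst}
q^2=(k^2+y^2)\Big(1-\frac{\eta^2}{y^2}\Big),\qquad q\,dq=\frac{|k_z|^2}{y}\,dy,\qquad \re Y=\frac{\eta(k^2+y^2)}{y|\tilde k|^2}>0 .
\end{equation}
The polarization vectors of upward and downward waves are $\vb e_1^\pm=\hat z\times\hat q$ and $\vb e_2^\pm=(q\hat z\mp k_z\hat q)/\tilde k$. Put $c_j^\pm=e^{ik_zd}\,\hat\mu\cdot\vb e_j^\pm$, and let $\sum$ stand for $\sum_j\int d^2q/(2\pi)^2$. For $-d<z<0$, the field $\vb E=G\hat\mu$ of the dipole is
\begin{equation}
\vb E=\sum\big(a\,\vb e^+e^{ik_zz}+b\,\vb e^-e^{-ik_zz}\big)e^{i\vb q\cdot\boldsymbol\rho},\qquad a=\frac{ic^+}{2k_z}.
\end{equation}
The first term is the Weyl expansion of $G_0\hat\mu$. The amplitudes $b$ depend on the probe, and $\hat\mu\cdot G_{sc}\hat\mu=\sum c^-b$.

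Let $\vb B=\curl\vb E/i\tilde k$. By Poynting's theorem, the upward flux through the surface is
\begin{equation}
\re\sum Y(a-b)(a+b)^*=\eta\int_{z>0}\Big(\frac{\vb E^*\cdot\eps\vb E}{\eps_s}+|\vb B|^2\Big)d^3r\ge0 .
\end{equation}
(For an irregular probe, count a thin slice of the sample as part of the probe, and let its thickness tend to zero at the end.) Set $u=a+b$ and $K=\sum|c^\pm|^2/\re Y$, which is the same for both signs. Since $2Ya=ic^+/\tilde k$, the flux inequality implies
\begin{equation}
\sum|u|^2\re Y\le\frac{1}{|\tilde k|}\sum|c^+||u| .
\end{equation}
Two applications of the Cauchy--Schwarz inequality give $\sum|u|^2\re Y\le K/|\tilde k|^2$ and then $|\sum c^-u|\le K/|\tilde k|$. Hence
\begin{equation}\label{eq:twoterms}
F_Q\le1+\frac{6\pi K}{k^2}+\frac{6\pi|\tilde k|}{k^2}\Big|\sum c^-a\Big| .
\end{equation}

Let $\Theta'=\frac12\sin^2\vartheta-\cos^2\vartheta$. The angular average of $\sum_j|\hat\mu\cdot\vb e_j^\pm|^2$ is $(k^2+y^2)(\Theta+\Theta'\eta^2/y^2)/|\tilde k|^2$. With Eq.~(\ref{eq:subst}),
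\begin{equation}
\frac{6\pi K}{k^2}=\frac{3}{k^2\eta}\int_\eta^\infty\Big(y^2+\frac{k^2\eta^2}{y^2}\Big)\Big(\Theta+\Theta'\frac{\eta^2}{y^2}\Big)e^{-2yd}\,dy\le F_*+\frac{3\Theta}{4Qkd}+2 .
\end{equation}
For the term $y^2$ we used $\Theta'\le\Theta$ and extended the integral to zero. For the other term we dropped the exponential and used $3\Theta+\Theta'=2$.

The angular average of $\sum_j(\hat\mu\cdot\vb e_j^+)(\hat\mu\cdot\vb e_j^-)$ is $\Theta q^2/\tilde k^2$. With $D=2d$, the Weyl expansion then gives
\begin{equation}
\sum c^-a=\Theta\big(1+\tilde k^{-2}\partial_D^2\big)\frac{e^{i\tilde kD}}{4\pi D}=\Theta\,\frac{(1-i\tilde kD)e^{i\tilde kD}}{2\pi\tilde k^2D^3}.
\end{equation}
The last term of Eq.~(\ref{eq:twoterms}) is thus at most $3(2kd)^{-2}+3(2kd)^{-3}$. Adding the contributions proves Eq.~(\ref{eq:upper}).

\section{Construction of the cavity mode}\label{sec:mode}

From here on, lengths are in units of $1/k$, so that $k_0^2=1/\eps_s$. The positive constants $c,C$ and those implied by $O(\cdot)$ may depend on $\eps_s,\eps_c,h,\vartheta$ and the fixed choices below. They do not depend on $d$, $Q$ or position. We assume $\vartheta<90^\circ$ until stated otherwise.

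\emph{The uniform film.} Let $\eps_b(z)=\mathrm{diag}(\eps_\parallel,\eps_\parallel,\eps_z)$ equal $\eps_s$ in the sample, a constant tensor in $h<z<h+t$, and 1 elsewhere. Its TE and TM waves are $\gamma(z)\vb e_1e^{i\vb q\cdot\boldsymbol\rho}$ and $[\alpha(z)\hat z+i\beta(z)\hat q]e^{i\vb q\cdot\boldsymbol\rho}$, where
\begin{equation}\label{eq:ode}
\gamma''+(k_0^2\eps_\parallel-q^2)\gamma=0,\qquad
\Big(\frac{\psi'}{\eps_\parallel}\Big)'+\Big(k_0^2-\frac{q^2}{\eps_z}\Big)\psi=0,\qquad
\alpha=\frac{q\psi}{k_0^2\eps_z},\qquad\beta=\frac{\psi'}{k_0^2\eps_\parallel}.
\end{equation}
Cutoff means that at $q=1$ the solution that is constant in the sample decays above the film. The decay constant in air is then $\kappa_0=k_0\sqrt{\eps_s-1}$. The TE and TM wave numbers in the film satisfy $p_1^2=k_0^2(\eps_\parallel-\eps_s)$ and $p_2^2=k_0^2\eps_\parallel(1-\eps_s/\eps_z)$. Matching at the interfaces gives the cutoff thicknesses $t_1=T(p_1,1)$ and $t_2=T(p_2,\eps_\parallel)$, with
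\begin{equation}\label{eq:T}
T(p,\nu)=\frac1p\Big[\arctan\frac{\nu\kappa_0}{p}+\arctan\Big(\frac{\nu\kappa_0}{p}\tanh\kappa_0h\Big)\Big].
\end{equation}

For $\vartheta=0$ only TM waves are needed, and we take any isotropic film with permittivity in $(\eps_s,\eps_c)$ and $t=t_2$. For $\vartheta>0$, fix the film's $\eps_z\in(\eps_s,\eps_c)$. At $\eps_\parallel=\eps_z$ we have $t_1<t_2$. As $\eps_\parallel$ decreases to $\eps_s$, $t_1$ diverges while $t_2$ stays finite. Some $\eps_\parallel\in(\eps_s,\eps_z)$ therefore gives $t_1=t_2$, and we take this value as $t$. For this film $p_1\ne p_2$.

\emph{Profiles near cutoff.} We label waves by $s\in[0,2]$, with
\begin{equation}
q=1+s^2/2,\qquad\kappa=s\sqrt{1+s^2/4}.
\end{equation}
Let $\gamma^-,\psi^-$ be the solutions of Eq.~(\ref{eq:ode}) that equal $e^{\kappa z}$ in the sample. Let $\gamma^+,\psi^+$ be the solutions that equal constant multiples of $\exp(-z\sqrt{q^2-k_0^2})$ above the film. Because the film is at cutoff, we can fix these multiples so that the $+$ and $-$ solutions coincide at $s=0$. All of them are real and smooth in $s$.

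Choose a closed interval $I$ of positive length inside the film on which, at $s=0$,
\begin{equation}\label{eq:layer}
\alpha\ne0,\qquad\beta\ne0,\qquad J_0\big(\gamma\tan\vartheta/\beta\big)\ne0 .
\end{equation}
Such an interval exists because $\alpha$ and $\beta$ are nontrivial sinusoids. The last condition is automatic for $\vartheta=0$. For $\vartheta>0$ it can be met because $\gamma/\beta$ is analytic and nonconstant, as $p_1\ne p_2$.

Let $\chi(z)$ rise smoothly from 0 to 1 within $I$. From now on $\alpha$ denotes $(1-\chi)\alpha^-+\chi\alpha^+$, and likewise for $\beta$ and $\gamma$. The operator $k_0^{-2}\curl\curl-\eps_b$ maps waves with these profiles to waves of the same form, with real profiles
\begin{equation}\label{eq:res}
\tilde\alpha=\frac{q(q\alpha-\beta')}{k_0^2}-\eps_z\alpha,\qquad
\tilde\beta=\frac{(q\alpha-\beta')'}{k_0^2}-\eps_\parallel\beta,\qquad
\tilde\gamma=\frac{q^2\gamma-\gamma''}{k_0^2}-\eps_\parallel\gamma .
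\end{equation}
These residuals are smooth, vanish for $z\notin I$, and vanish at $s=0$.

\emph{The mode.} Let $w(s)=s^2e^{-sd}\zeta(s)$, where $0\le\zeta\le1$ is smooth, equals 1 on $[0,1]$, and vanishes for $s\ge2$. We give the TM and TE waves the amplitudes $\cos\vartheta$ and $\hat\mu\cdot\vb e_1$, average over the direction of $\vb q$, and integrate against $w$. In cylindrical coordinates the result is the real field
\begin{align}
\vb E&=\int_0^\infty w(s)\,\vb W(s,\vb r)\,ds,\label{eq:E}\\
\vb W&=\cos\vartheta\,\big(\alpha J_0\,\hat z-\beta J_1\,\hat\rho\big)+\frac{\gamma\sin\vartheta}{2}\big[(J_0+J_2)\cos\phi\,\hat\rho-(J_0-J_2)\sin\phi\,\hat\phi\big],\label{eq:W}
\end{align}
with $J_m=J_m(q\rho)$. The residual $\vb P=k_0^{-2}\curl\curl\vb E-\eps_b\vb E$ is given by the same formulas with the profiles (\ref{eq:res}). We set $\Delta\eps=0$ for $z\notin I$, and for $z\in I$
\begin{equation}\label{eq:deps}
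\Delta\eps=\frac{\vb P\vb E^{T}+\vb E\vb P^{T}}{|\vb E|^2}-\frac{(\vb P\cdot\vb E)\,\vb E\vb E^{T}}{|\vb E|^4}.
\end{equation}
This tensor is real and symmetric, with $\Delta\eps\,\vb E=\vb P$ and $\|\Delta\eps\|\le3|\vb P|/|\vb E|$. Hence $\vb E$ solves Maxwell's equations exactly for $\eps=\eps_b+\Delta\eps$, provided that $\vb E$ has no zero in the layer $z\in I$. We prove this next.

\section{Absence of nodes and strength of the grating}\label{sec:envelope}

Put $\tau=\rho/2$, $R=d+\sqrt\tau$ and $\Lambda=(1+\rho)^{-1/2}R^{-3}$. Define the envelope
\begin{equation}
A(d,\tau)=\int_0^\infty s^2e^{\Phi(s)}\,ds,\qquad\Phi(s)=-sd+i\tau s^2 .
\end{equation}

\emph{The envelope has no zeros.} We claim that
\begin{equation}\label{eq:A}
cR^{-3}\le|A|\le CR^{-3}.
\end{equation}
Rotating the contour to $\arg s=\pi/8$ shows that $A$ extends continuously to all $d,\tau\ge0$ except the origin. It obeys $A(\lambda d,\lambda^2\tau)=\lambda^{-3}A(d,\tau)$. By compactness of the curve $R=1$, it suffices to exclude zeros.

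At $d=0$ we have $|A|=\sqrt\pi/(4\tau^{3/2})\neq0$. For $d>0$, fix $\tau$ and write $A(x)=A(x,\tau)$. Integrating $\partial_s(s^3e^{\Phi})$ over $s$ gives $3A+xA'+2i\tau A''=0$. Suppose that $A(d)=0$. Multiply this equation by $A^*$, integrate over $x>d$, and take the real part. All boundary terms vanish, since $A=O(x^{-3})$ and $A'=O(x^{-4})$. What remains is $(3-\frac12)\int_d^\infty|A|^2dx=0$. This contradicts $A\sim2x^{-3}$ and proves Eq.~(\ref{eq:A}).

\emph{A uniform expansion.} Let $Z_m(x)=J_m(x)+i\chi_0(x)Y_m(x)$, where $\chi_0$ rises smoothly from 0 to 1 on $[1,2]$. The Hankel expansion \cite{Olver} gives
\begin{equation}\label{eq:hankel}
Z_m(x)=\sqrt{\frac{2}{\pi x}}\,e^{i(x-\pi/4)}\big[(-i)^m+O(1/x)\big]\qquad(x\to\infty).
\end{equation}
It also shows that $M_m=e^{-ix}Z_m$ obeys $|M_m^{(l)}(x)|\le C(1+x)^{-1/2-l}$ for $x\ge0$ and fixed $m,l$. We claim that for any fixed real smooth function $a$ on $[0,2]$,
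\begin{equation}\label{eq:expansion}
\int_0^\infty w(s)a(s)J_m(q\rho)\,ds=a(0)\re[A\,Z_m(\rho)]+O(\Lambda/R),
\end{equation}
uniformly in $\rho\ge0$ and $d\ge1$.

The left side equals $\re[e^{i\rho}\int s^2b_0e^{\Phi}ds]$, where $b_0(s)=\zeta(s)a(s)M_m(q\rho)$. Since $q\ge1$, $b_0$ and its first six derivatives are $O((1+\rho)^{-1/2})$. Write $b_0(s)=b_0(0)+s\,b(s)$, so that $|s^lb^{(l)}(s)|\le C(1+\rho)^{-1/2}$ for $l\le5$ and all $s>0$. The constant $b_0(0)$ gives the main term. We split the remainder $\int s^3b\,e^{\Phi}ds$ smoothly into parts supported in $s\le2/R$ and $s\ge1/R$. The first part is $O(\Lambda/R)$ by taking absolute values. On the second, $|\Phi'|\ge\max(d,2\tau s)\ge R/2$, and so $|s^l\partial_s^l(1/\Phi')|\le C/R$. Five integrations by parts bound it by
\begin{equation}
C(1+\rho)^{-1/2}\int_{1/R}^\infty s^3(Rs)^{-5}\,ds=O(\Lambda/R).
\end{equation}
This proves Eq.~(\ref{eq:expansion}). The constant involves only finitely many derivatives of $a$, so for our profiles it is uniform in $z\in I$.

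\emph{Application to the mode.} The residual profiles vanish at $s=0$, so Eq.~(\ref{eq:expansion}) gives $|\vb P|\le C\Lambda/R$. We now show that $|\vb E|\ge c\Lambda$ for $z\in I$ and large $d$.

For $\rho\ge2$, Eq.~(\ref{eq:hankel}) gives $Z_1=-iZ_0+O(\rho^{-3/2})$ and $Z_0+Z_2=O(\rho^{-3/2})$. With the profiles taken at $s=0$,
\begin{equation}
E_z=\alpha\cos\vartheta\,\re[AZ_0]+O(\Lambda/R),\qquad
E_\rho=-\beta\cos\vartheta\,\im[AZ_0]+O(\Lambda/R+\Lambda/\rho).
\end{equation}
By Eqs.~(\ref{eq:layer}) and (\ref{eq:A}), $|\vb E|\ge c\Lambda$ for all $\rho$ beyond some $\rho_1$ that is independent of $d$.

For $\rho\le\rho_1$ we have $A=2d^{-3}[1+O(d^{-2})]$, and so $\vb E=2d^{-3}[\vb W(0,\vb r)+O(1/d)]$. By compactness it is enough to check that $\vb W(0,\vb r)\ne0$. If $J_0(\rho)\ne0$, the $z$ component is nonzero. If $J_0(\rho)=0$, then $J_1\ne0$ and $J_2=2J_1/\rho$, so that
\begin{equation}
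\vb W(0,\vb r)=J_1\Big[-\beta\cos\vartheta\,\hat\rho+\frac{\gamma\sin\vartheta}{\rho}\big(\cos\phi\,\hat\rho+\sin\phi\,\hat\phi\big)\Big].
\end{equation}
This can vanish only if $\rho=|\gamma\tan\vartheta/\beta|$, which Eq.~(\ref{eq:layer}) excludes.

We conclude that $\|\Delta\eps\|\le C/R$, which is Eq.~(\ref{eq:weak}). For large $d$, the principal permittivities of the membrane therefore lie between 1 and $\eps_c$.

\section{Mode volume and scanning response}\label{sec:volume}

At the emitter, Eq.~(\ref{eq:E}) gives
\begin{equation}
\hat\mu\cdot\vb E(\vb r_0)=\int w\,e^{-\kappa d}\big(q\cos^2\vartheta+\tfrac12\sin^2\vartheta\big)ds=\frac{\Theta}{4d^3}\big[1+O(d^{-2})\big].
\end{equation}
Parseval's theorem in each horizontal plane, with $q\,dq=qs\,ds$, gives
\begin{equation}
\int\vb E\cdot\eps_b\vb E\,d^2\rho=2\pi\int\frac{w^2}{qs}\big[(\eps_z\alpha^2+\eps_\parallel\beta^2)\cos^2\vartheta+\tfrac12\eps_\parallel\gamma^2\sin^2\vartheta\big]ds .
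\end{equation}
In the sample, $(\alpha,\beta,\gamma)=(q,\kappa,1)e^{\kappa z}$. Integration over $z<0$ supplies a factor $1/2\kappa$ and yields $\eps_s\pi\Theta[1+O(d^{-2})]/(4d^3)$. For $z>0$ the profiles are bounded and decay exponentially, uniformly in $s$. That region contributes $O(\int s^3e^{-2sd}ds)=O(d^{-4})$, and $\Delta\eps$ adds $O(d^{-5})$. The energy is thus finite, and $V=V_*[1+O(1/d)]$.

For an in-plane dipole, we use the mode built for an angle $\vartheta'\in(0,90^\circ)$. The film thickness does not depend on $\vartheta'$. The same calculation gives $V/d^3\to8\pi(1+\cos^2\vartheta')/\sin^2\vartheta'$. Letting $\vartheta'\to90^\circ$ slowly enough as $d\to\infty$ completes the proof of (ii).

For $\vartheta=0$, the contribution of $z>0$ is $3\pi\eps_s\ell/(4d^4)+O(d^{-5})$, where at $s=0$
\begin{equation}
\ell=\frac1{\eps_s}\int_0^\infty(\eps_z\alpha^2+\eps_\parallel\beta^2)\,dz=\int_0^\infty\psi^2\,dz .
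\end{equation}
The second form follows from Eq.~(\ref{eq:ode}) by integration by parts. Hence $V=4\pi d^3[1+3\ell/d+O(d^{-2})]$. For $h=0$ we have $\psi=\cos p_2z$ in the film, and
\begin{equation}
\ell=\frac t2+\frac{\sin2p_2t}{4p_2}+\frac{\cos^2p_2t}{2\kappa_0}.
\end{equation}
In the example, $p_2=0.01463$\,nm$^{-1}$ and $\kappa_0=0.02161$\,nm$^{-1}$, which gives Eq.~(\ref{eq:example}).

Finally, for $\vartheta=0$ the ratio $g(\rho)/g(0)$ is the average of $J_0(q\rho)$ with the nonnegative weight $wqe^{-\kappa d}$. Under this weight the mean of $s^2$ is $O(d^{-2})$. Since $|J_0(q\rho)-J_0(\rho)|\le\rho s^2/2$, Eq.~(\ref{eq:scan}) follows.

\section{Finite membranes of a single material}\label{sec:finite}

\emph{From the mode to the emission rate.} Take $d\ge2$, and let $\vb f=\hat\mu\,\varphi(|\vb r-\vb r_0|)$, where $\varphi\ge0$ is smooth and supported in the unit ball. Define $m(\tilde k)=\int\varphi(r)\,[\sin(\tilde kr)/\tilde kr]\,d^3r$, and normalize $\varphi$ so that $m(1)=1$. The mean value theorem for the Helmholtz equation gives $\langle\vb f,\vb E\rangle=\hat\mu\cdot\vb E(\vb r_0)$ and
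\begin{equation}\label{eq:mean}
\langle\vb f,G\vb f\rangle=\langle\vb f,G_0\vb f\rangle+m(\tilde k)^2\,\hat\mu\cdot G_{sc}(\vb r_0,\vb r_0)\hat\mu .
\end{equation}
The operator $\eps_s\eps^{-1}\curl\curl$ is nonnegative and self-adjoint with weight $\eps/\eps_s$. Therefore $\langle\vb f,G\vb f\rangle=\int_0^\infty d\sigma(\lambda)/(\lambda-\tilde k^2)$, where $\sigma$ is a positive measure of mass $\|\vb f\|^2$. The bound mode places a mass of at least $1/V$ at $\lambda=1$. The quantity
\begin{equation}
\im\frac{\tilde k}{\lambda-\tilde k^2}=\frac{\lambda+|\tilde k|^2}{2Q\,|\lambda-\tilde k^2|^2}
\end{equation}
is positive, and is at least $Q$ at $\lambda=1$. Thus $\im[\tilde k\langle\vb f,G\vb f\rangle]\ge Q/V$. For $Q\ge1$ we also have $|\langle\vb f,G\vb f\rangle|\le Q\|\vb f\|^2$, $m(\tilde k)^{-2}=1+O(1/Q)$ and $\langle\vb f,G_0\vb f\rangle=O(1)$. Equations (\ref{eq:FQ}) and (\ref{eq:mean}) then give
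\begin{equation}\label{eq:lower}
F_Q\ge6\pi Q/V-C .
\end{equation}

\emph{Two-phase mixtures.} We use the following theorem of homogenization theory (Ref.~\cite{Allaire}, Chaps.~1 and 2). Let $\lambda_-$ and $\lambda_+$ be the harmonic and arithmetic means of 1 and $\eps_c$ at volume fraction $\theta\in(0,1)$. Let $\mathcal G_\theta$ be the set of symmetric tensors whose eigenvalues lie in $[\lambda_-,\lambda_+]$ and obey
\begin{equation}
\sum_i\frac1{\lambda_i-1}\le\frac1{\lambda_--1}+\frac2{\lambda_+-1},\qquad
\sum_i\frac1{\eps_c-\lambda_i}\le\frac1{\eps_c-\lambda_-}+\frac2{\eps_c-\lambda_+}.
\end{equation}
On a bounded domain, every measurable field $\eps$ with values in $\mathcal G_\theta$ is the $H$-limit of scalar fields $\eps_n$ with values in $\{1,\eps_c\}$. In particular, for each constant vector $\boldsymbol\xi$ there are functions $v_n$ such that $\nabla v_n\rightharpoonup\boldsymbol\xi$ and $\eps_n\nabla v_n\rightharpoonup\eps\boldsymbol\xi$ weakly in $L^2$, with $\nabla\cdot(\eps_n\nabla v_n)$ relatively compact in $H^{-1}_{\rm loc}$.

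For scalars, the two inequalities define the Hashin--Shtrikman interval, whose interior points are interior to $\mathcal G_\theta$. The midpoint of this interval runs continuously from 1 to $\eps_c$ with $\theta$. Every scalar in $(1,\eps_c)$ is therefore interior to some $\mathcal G_\theta$, which covers the isotropic film. For the uniaxial film, we apply this to the scalar $\eps_s$ and choose $\eps_z$ close enough to $\eps_s$. In both cases, Eq.~(\ref{eq:weak}) puts the whole membrane in one $\mathcal G_\theta$ for large $d$.

\emph{Passage to the limit.} Fix $d$ and $Q$. We first replace the membrane by air for $\rho>L$ and let $L\to\infty$. Then, at fixed $L$, we replace the remaining disk by two-phase mixtures. For either sequence $\eps_n$, with limit $\eps$, let $\vb u_n=G_n\vb f$. The real and imaginary parts of
\begin{equation}
\|\curl\vb u_n\|^2-\tilde k^2\langle\vb u_n,\eps_n\vb u_n\rangle/\eps_s=\langle\vb u_n,\vb f\rangle
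\end{equation}
bound $\vb u_n$ and its curl in $L^2$. Along a subsequence, $\vb u_n\rightharpoonup\vb u$ and $\eps_n\vb u_n\rightharpoonup\vb D$.

We claim that $\vb D=\eps\vb u$. For the first sequence this follows from dominated convergence. For the second it is immediate outside the disk. Inside, $\nabla\cdot(\eps_n\vb u_n)=0$, so the div--curl lemma \cite{Allaire} applies to both sides of $(\eps_n\vb u_n)\cdot\nabla v_n=\vb u_n\cdot(\eps_n\nabla v_n)$. It gives $\vb D\cdot\boldsymbol\xi=\vb u\cdot\eps\boldsymbol\xi$ for every $\boldsymbol\xi$, as claimed.

Hence $\vb u=G\vb f$ by uniqueness, and $F_Q$ converges by Eq.~(\ref{eq:mean}). Some finite two-phase membrane therefore satisfies Eq.~(\ref{eq:lower}) with $C$ increased by 1. This proves (iii).

\section{An isotropic ring grating for in-plane dipoles}\label{sec:scalar}

Take an isotropic film with permittivity $\eps_f\in(\eps_s,\eps_c)$ at its TE cutoff, $t=t_1$. At $s=0$ its profile $\gamma$ is positive, so $I$ may be any closed interval inside the film. Define
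\begin{equation}
v(\rho,z)=\int w\,\gamma\,J_1(q\rho)\,ds,\qquad \mathcal L=\nabla^2-\rho^{-2}+k_0^2\eps_b .
\end{equation}
A field $u(\rho,z)\hat\phi$ solves Maxwell's equations with the scalar permittivity $\eps_b+\Delta\eps$ if $\mathcal Lu+k_0^2\Delta\eps\,u=0$. The residual $\mathcal Lv$ is supported in $z\in I$. Here $v$ does have nodes, so we correct it until its residual vanishes on them.

The Bessel recurrences express $\partial_\rho J_m(q\rho)$ and $J_1(q\rho)/\rho$ through other Bessel functions, so Eq.~(\ref{eq:expansion}) also applies to these. For $z\in I$, it shows that $v$, $v/\rho$ and the derivatives of $v$ in $\rho,z$ up to third order are $O(\Lambda)$. Likewise $\mathcal Lv$, $(\mathcal Lv)/\rho$ and the derivatives of $\mathcal Lv$ up to second order are $O(\Lambda/R)$. For large $d$ we also have $N=|\nabla v|^2+v^2\ge c\Lambda^2$, by the argument of Appendix~\ref{sec:envelope}. Indeed, at large $\rho$ the leading terms of $v$ and $\partial_\rho v$ are $\gamma\im[AZ_0]$ and $\gamma\re[AZ_0]$, while at bounded $\rho$ the functions $J_1$ and $J_1'$ have no common zero.

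Set $b=-\mathcal Lv/2N$ for $z\in I$ and $b=0$ elsewhere, and let $u=v+bv^2$. Then $b$, $b/\rho$ and the derivatives of $b$ up to second order are $O(1/(\Lambda R))$. Using $\mathcal Lv+2b|\nabla v|^2=-2bv^2$, we find $\mathcal Lu=vX$, where
\begin{equation}
X=2b\nabla^2v+4\nabla b\cdot\nabla v+v\nabla^2b+(k_0^2\eps_f-2-\rho^{-2})\,bv=O(1/R).
\end{equation}
Since $bv=O(1/R)$, the scalar
\begin{equation}
\Delta\eps=-\frac{X}{k_0^2(1+bv)}
\end{equation}
is smooth, obeys Eq.~(\ref{eq:weak}), and makes $u\hat\phi$ an exact bound mode.

As in Appendix~\ref{sec:volume}, $\int\eps u^2d^3r=\eps_s\pi[1+O(1/d)]/(4d^3)$, and at fixed $\rho$ we have $u(\rho,-d)=[J_1(\rho)+O(d^{-2})]/(4d^3)$. We position the membrane so that the dipole points along $\hat\phi$ at $\rho=1.841$, where $J_1$ takes its maximum value $0.5819$. Then $V/V_*\to1/(2\max J_1^2)\approx1.48$.

\end{document}
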